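\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand\gl{\mathsf{GL}}
\newcommand\ES{\mathsf{ES}}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\I{\mathcal I}
\newcommand\mc{\mathfrak c}
\newcommand\pp{\mathfrak p}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\cof{\operatorname{cf}}
\newcommand\restr{\mathbin{\upharpoonright}}
\newcommand\inter[1]{\llbracket #1\rrbracket}
\newcommand\set[1]{\{#1\}}
\newcommand\tup[1]{\langle #1\rangle}

\title[The threshold for strong completeness]{The Threshold for Strong Completeness of Provability Logic on Ordinal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

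\begin{document}

\begin{abstract}
The logic $\gl(\PP)$ is known to be strongly complete with respect to $(\omega^\omega+1,\I_1)$ if $|\PP|<\max\set{\aleph_2,\pp}$, and not to be so if $|\PP|\geq\mc^+$. We show that the first failure can occur at any regular cardinal between these bounds, with regular values of $\pp$ and $\mc$ prescribed as well. It can also occur at a singular cardinal. In particular, strong completeness for languages of size continuum is consistent with an arbitrarily large continuum, even if $\pp=\aleph_1$. Under $\mathsf{PFA}$, strong completeness holds exactly for languages of size at most $\aleph_1$. Our counterexamples have no model in any generalised Icard topology on an ordinal, and we obtain such a counterexample of size $\mc^+$ in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of propositional variables for which the G\"odel--L\"ob logic is strongly complete on ordinal spaces. Given a set $\PP$ of variables, $\gl(\PP)$ is the least normal modal logic over $\PP$ containing all instances of
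\[
\Box(\Box\varphi\to\varphi)\to\Box\varphi .
\]
It is \emph{strongly complete} with respect to a class of spaces if every consistent set of formulas holds at a point of a model based on a space in the class, with $\Diamond$ read as the derived set operator.

Abashidze \cite{Aba} and Blass \cite{Blass} proved completeness for ordinals with the interval topology $\I_1$. For countable $\PP$, Aguilera and Fern\'andez-Duque \cite{AFD} obtained strong completeness with respect to $(\omega^\omega+1,\I_1)$, together with analogues for the generalised Icard topologies $\I_\zeta$. Golshani, Stepanov and Zoghifard \cite{GZS} showed that the consistent set
\[
\Gamma_\kappa=\set{\Diamond p_\xi:\xi<\kappa}\cup\set{\Box(p_\xi\to\Diamond p_\eta):\xi<\eta<\kappa}
\]
has no model on any $(\Theta,\I_\zeta)$ when $\kappa=(2^{|\zeta|+\aleph_0})^+$.

The closest earlier work is that of Golshani and Zoghifard \cite{GZ}. They proved strong completeness with respect to $(\omega^\omega+1,\I_1)$ for $|\PP|<\pp$ and for $|\PP|\leq\aleph_1$. They also showed that $\Gamma_\kappa$ has a model in the interval topology exactly when $\kappa\nrightarrow_{\rm ipath}(\omega)^2_{\omega,<\omega}$, and deduced that strong completeness can fail at $\aleph_2<\mc$. Thus the least size $\theta$ of a language for which it fails satisfies
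\[
\max\set{\aleph_2,\pp}\leq\theta\leq\mc^+ .
\]
Our main theorem shows that, for regular cardinals, these inequalities and $\aleph_1\le\pp\leq\mc$ are the only constraints on the triple $(\pp,\theta,\mc)$.

\begin{thm}\label{thm:main}
Assume $\mathsf{GCH}$. Let $\mu\leq\lambda$ be regular uncountable cardinals, and let $\theta\leq\lambda^+$ be a cardinal with $\cof(\theta)\geq\max\set{\aleph_2,\mu}$. There is a cofinality-preserving forcing extension in which $\pp=\mu$, $\mc=\lambda$, and the following are equivalent for every $\PP$.
\begin{enumerate}[(1)]
\item $\gl(\PP)$ is strongly complete with respect to $(\omega^\omega+1,\I_1)$.
\item $\gl(\PP)$ is strongly complete with respect to the class of all spaces $(\Theta,\I_\zeta)$ with $\zeta\geq1$.
\item $|\PP|<\theta$.
\end{enumerate}
\end{thm}

The case $\theta=\lambda^+$ gives strong completeness for all languages of size at most continuum, which the results of \cite{GZ} give only under $\mathsf{CH}$. The case $\theta=\max\set{\aleph_2,\mu}$ shows that neither completeness theorem of \cite{GZ} extends in ZFC by even one cardinal.

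We prove two further results. In ZFC, the bound $(2^{|\zeta|+\aleph_0})^+$ of \cite{GZS} can be lowered to $\mc^+$ for all $\zeta\geq 1$ at once (Corollary~\ref{cor:icard}). Under $\mathsf{PFA}$, the threshold is $\aleph_2$, although $\Gamma_{\omega_2}$ has an ordinal model (Theorem~\ref{thm:pfa}). So the path partition relation need not detect the first failure.

The set-theoretic ideas come from the study of embeddings modulo finite sets. Laver \cite{Laver} forced a saturated linear order of size $\mc$ into $({}^\omega\omega,<^*)$ by adding one point at a time, and Baumgartner, Frankiewicz and Zbierski \cite{BFZ} proved the corresponding embedding theorem for Boolean algebras. We follow their strategy for arbitrary arithmetical types, with a forcing whose small complete suborders let us control $\pp$ and $\theta$. The use of $(\omega_1,\omega_1)$-gaps to prevent embeddings, including the method of making a gap indestructible, goes back to Kunen and Woodin; see \cite{Baum,DW}.

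\section{Preliminaries}

We refer to \cite{Jech} for forcing and cardinal invariants. Recall that $\pp$ is the least size of a family of subsets of $\omega$ which has the strong finite intersection property and no infinite pseudo-intersection. We have $\pp\leq\mathfrak b$, where $\mathfrak b$ is the least size of a $\leq^*$-unbounded subset of ${}^\omega\omega$. By Bell's theorem \cite{Bell}, $\mathsf{MA}(\sigma\text{-centred})$ is equivalent to $\pp=\mc$.

For $f,g\in{}^\omega\Ord$, we write $f<^*g$ if $f(n)<g(n)$ for all but finitely many $n$, and similarly for $\leq^*$. A map $e$ from a linear order into ${}^\omega\Ord$ is \emph{increasing} if $x<y$ implies $e(x)<^*e(y)$.

Let $\ell$ be the end logarithm, so that $\ell(\gamma+\omega^\rho)=\rho$. Let $\ell^\xi$ be the hyperlogarithms, with $\ell^0$ the identity. The topology $\I_\zeta$ on an ordinal $\Theta$ is generated by the sets
\[
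(\gamma,\beta]_\xi=\set{\delta<\Theta:\gamma<\ell^\xi\delta\leq\beta},\qquad -1\leq\gamma<\beta,\quad \xi<\zeta .
\]
We always assume $\zeta\geq1$. Then $\I_\zeta$ refines the interval topology $\I_1$, so it is scattered and $T_1$. We use the following results from \cite[Section~2 and Lemma~6.1]{AFD}.

\begin{fact}\label{fact:log}
For every ordinal $\delta$, the map $\xi\mapsto\ell^\xi\delta$ is non-increasing.
\end{fact}

\begin{fact}\label{fact:dmap}
Every finite rooted tree is the image of $(\delta+1,\I_1)$ under a $d$-map, for some $\delta<\omega^\omega$.
\end{fact}

Here trees are transitive and irreflexive. Pulling a valuation back along a $d$-map preserves the truth of all formulas. By Segerberg's theorem \cite{Seg}, every consistent formula holds at the root of a model on a finite tree.

\section{Ordinal Models of \texorpdfstring{$\Gamma_L$}{Gamma L}}

For a linear order $L$, set
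\[
\Gamma_L=\set{\Diamond p_x:x\in L}\cup\set{\Box(p_y\to\Diamond p_x):x<y}.
\]
Each finite subset of $\Gamma_L$ holds at the root of a finite chain, so $\Gamma_L$ is consistent. If $L$ is $\kappa$ with the reverse order, then $\Gamma_L=\Gamma_\kappa$. In this section we show that the satisfiability of $\Gamma_L$ depends only on whether $L$ embeds into $({}^\omega\Ord,<^*)$. The first lemma takes the place of a countable neighbourhood base.

\begin{lem}\label{lem:nbhd}
Let $\alpha$ be a point of $(\Theta,\I_\zeta)$. There is a map $N$ from the neighbourhoods of $\alpha$ to $\omega$ with the following property: if $N$ is bounded on a countable family of neighbourhoods, then the intersection of this family is a neighbourhood of $\alpha$.
\end{lem}

\begin{proof}
By Fact~\ref{fact:log}, there are $0=\xi_0<\dots<\xi_m=\zeta$ such that $\ell^\xi\alpha$ has a constant value $\beta_i$ on each $[\xi_i,\xi_{i+1})$. For $\eta_i\in[\xi_i,\xi_{i+1})$ and $\gamma_i\in[-1,\beta_i)$, consider the open neighbourhood
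\[
B(\bar\eta,\bar\gamma)=\set{\delta<\Theta:\ell^{\xi_i}\delta\leq\beta_i\text{ and }\ell^{\eta_i}\delta>\gamma_i\text{ for all }i<m}
\]
of $\alpha$. By Fact~\ref{fact:log}, these sets decrease as the parameters increase. Moreover, if $\alpha\in(\gamma,\beta]_\xi$ with $\xi\in[\xi_i,\xi_{i+1})$, then $B(\bar\eta,\bar\gamma)\subseteq(\gamma,\beta]_\xi$ as soon as $\eta_i\geq\xi$ and $\gamma_i\geq\gamma$. So they form a base at $\alpha$.

The parameters range over a finite product of linear orders. Write it as $C\times E$, where $C$ collects the factors having a countable cofinal subset. Then $C$ has a non-decreasing cofinal sequence $\tup{c_n:n<\omega}$, and every countable subset of $E$ has an upper bound. It suffices to let $N(U)$ be the least $n$ such that $B(c_n,t)\subseteq U$ for some $t\in E$.
\end{proof}

The next theorem extends \cite[Theorem~3.2]{GZ}, from which we take the construction of the model.

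\begin{thm}\label{thm:orders}
For every linear order $L$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\Gamma_L$ has a model based on some $(\Theta,\I_1)$.
\item $\Gamma_L$ has a model based on some $(\Theta,\I_\zeta)$.
\item There is an increasing map $e:L\to{}^\omega\Ord$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume that $\Gamma_L$ holds at a point $\alpha$ of $(\Theta,\I_\zeta)$, and take $N$ from Lemma~\ref{lem:nbhd}. For $x<y$, choose a neighbourhood $U_{x,y}$ of $\alpha$ such that $p_y\to\Diamond p_x$ holds on $U_{x,y}\setminus\set\alpha$. Put
\[
y\mathrel{R_n}x\quad\Longleftrightarrow\quad x<y\text{ and }N(U_{x,y})\leq n.
\]
Suppose that $y_0\mathrel{R_n}y_1\mathrel{R_n}\cdots$ is an infinite chain. Some open $U\ni\alpha$ is contained in all the $U_{y_{k+1},y_k}$. Let $A_k=\inter{p_{y_k}}\cap(U\setminus\set\alpha)$. Then $A_0\neq\varnothing$, and $A_k\subseteq d(A_{k+1})$ because $U\setminus\set\alpha$ is open. So $\bigcup_kA_k$ has no isolated point, which is impossible in a scattered space. We can therefore define
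\[
e(y)(n)=\sup\set{e(x)(n)+1:y\mathrel{R_n}x}
\]
by recursion. This gives (3).

Assume (3), and let $\rho$ exceed all the values $e(x)(n)$. Set $\alpha=\omega^\rho\cdot\omega$ and
\[
\inter{p_x}=\set{\omega^\rho\cdot n+\delta: n<\omega,\ 0<\delta<\omega^\rho,\ \ell(\delta)=e(x)(n)}.
\]
Each $\inter{p_x}$ is cofinal in $\alpha$. If $\sigma<\ell(\delta)$, then $\delta$ is a limit of ordinals with end logarithm $\sigma$. Hence, for $x<y$, the formula $p_y\to\Diamond p_x$ holds on a final segment of $\alpha$. Thus $\Gamma_L$ holds at $\alpha$ in $(\alpha+1,\I_1)$.
\end{proof}

Combining this with the results of \cite{GZ,GZS} on $\I_1$ quoted in the introduction, we obtain the following.

\begin{cor}\label{cor:icard}
$\Gamma_\kappa$ has a model on some $(\Theta,\I_\zeta)$ if and only if $\kappa\nrightarrow_{\rm ipath}(\omega)^2_{\omega,<\omega}$. In particular, $\Gamma_{\mc^+}$ has no model on any $(\Theta,\I_\zeta)$.
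\end{cor}

We now describe the orders used for our counterexamples. Let $T={}^{<\omega_1}2$, always computed in the ground model. For $s\in T$, set $s^-=s^\frown\tup{-1}$ and $s^+=s^\frown\tup2$, and let
\[
D=\set{s^-,s^+:s\in T}.
\]
A \emph{branch} is a function $b:\omega_1\to2$, possibly in an extension preserving $\omega_1$, whose proper initial segments lie in $T$. For a set $B$ of branches, let $L_B$ be $D\cup B$ with the lexicographic order. For $b\in B$ and $i<j<\omega_1$ we have
\[
(b\restr i)^-<(b\restr j)^-<b<(b\restr j)^+<(b\restr i)^+ .
\]
Given an increasing $e:D\to{}^\omega\Ord$ and a branch $b$, write $e_i^\pm=e((b\restr i)^\pm)$. We say that $h\in{}^\omega\Ord$ \emph{fills} $b$ if $e_i^-\leq^*h\leq^*e_i^+$ for all $i<\omega_1$.

\begin{lem}\label{lem:fill}
Let $e$ and $b$ be as above.
\begin{enumerate}[(1)]
\item If $h$ fills $b$, then $b$ lies in every transitive model of ZFC containing $e$ and $h$.
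\item Suppose that $J\subseteq\omega_1$ is uncountable, $m<\omega$, and $e_i^-(n)\leq e_j^+(n)$ for all $i,j\in J$ and $n\geq m$. Then $h(n)=\sup_{i\in J}e_i^-(n)$ fills $b$.
\end{enumerate}
\end{lem}

\begin{proof}
If $s,t\in T$ are incomparable, then $s^+<t^-$ or $t^+<s^-$. So in (1), the proper initial segments of $b$ are exactly those $s\in T$ for which $e(s^-)\leq^*h\leq^*e(s^+)$. In (2), the required inequalities hold for $i\in J$, and hence for all $i$, since $J$ is cofinal.
\end{proof}

\section{Strong Completeness above \texorpdfstring{$\pp$}{p}}

In this section we derive strong completeness from a compactness principle and construct a forcing for that principle. An \emph{arithmetical formula} is a first-order formula interpreted in $(\omega,+,\cdot)$. A set of such formulas is \emph{finitely satisfiable} if each finite subset is satisfied by some assignment of natural numbers. A \emph{type} in a given set of variables is a maximal finitely satisfiable set of formulas whose free variables belong to that set.

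\begin{dfn}
An \emph{eventual solution} of a set $\Phi$ of arithmetical formulas assigns a function $f_x\in{}^\omega\omega$ to each variable $x$ in such a way that, for each $\varphi(x_1,\dots,x_m)\in\Phi$, the statement $\varphi(f_{x_1}(n),\dots,f_{x_m}(n))$ is true for all but finitely many $n$. We write $\ES(\kappa)$ if every finitely satisfiable set of size at most $\kappa$ has an eventual solution.
\end{dfn}

This is a universality property of the reduced power of $(\omega,+,\cdot)$ modulo the cofinite filter. Embeddings of models of size $\aleph_1$ into this structure were studied by Kennedy and Shelah \cite{KS}. The gluing in the next proof follows \cite[Lemma~4.7]{GZ}.

\begin{prop}\label{prop:ES}
If $\kappa$ is infinite, $\ES(\kappa)$ holds and $|\PP|\leq\kappa$, then $\gl(\PP)$ is strongly complete with respect to $(\omega^\omega+1,\I_1)$.
\end{prop}

\begin{proof}
Let $\Gamma$ be maximal consistent. If $\Box\bot\in\Gamma$, an isolated point suffices, so assume $\Diamond\top\in\Gamma$. We use a variable $z$ for the code of a finite forest, and variables $y_p$, $p\in\PP$, for the codes of the sets in a valuation on it. Let $\Phi$ consist of arithmetical formulas expressing that:
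\begin{itemize}
\item $z$ codes a non-empty finite forest;
\item $\varphi$ holds at every node, whenever $\Box\varphi\in\Gamma$;
\item $\psi$ holds at some node, whenever $\Diamond\psi\in\Gamma$.
\end{itemize}
A finite part of $\Phi$ is satisfied by taking a finite tree model of $\Diamond\top$ and the relevant members of $\Gamma$, and deleting the root. So $\Phi$ has an eventual solution. After discarding finitely many indices, it gives models $\mathfrak M_n$ on non-empty finite forests such that each requirement above holds in almost all $\mathfrak M_n$.

Apply Fact~\ref{fact:dmap} to each tree of each $\mathfrak M_n$, pull back the valuations, and arrange the resulting successor ordinals consecutively in order of $n$. They form a partition into open intervals of a limit ordinal $\alpha\leq\omega^\omega$. Let $p$ hold at $\alpha$ if and only if $p\in\Gamma$.

If $\Box\varphi\in\Gamma$, then $\varphi$ holds on a final segment of $\alpha$. If $\Box\varphi\notin\Gamma$, then $\Diamond\neg\varphi\in\Gamma$, and $\varphi$ fails cofinally in $\alpha$. It follows that $\Gamma$ holds at $\alpha$. As $[0,\alpha]$ is open, any extension of the valuation to $\omega^\omega+1$ is as required.
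\end{proof}

Fix regular uncountable cardinals $\mu\leq\lambda$. We define forcing notions $\Q_\alpha$, $\alpha\leq\lambda$, by recursion from the following data, which will be specified in Section~\ref{sec:main}. The set $\lambda$ is split into two sets $W$ and $S$, and $W$ is partitioned into \emph{classes}.
\begin{itemize}
\item For $\alpha\in W$, we have a $\Q_\alpha$-name $\dot t_\alpha$ for a type in the variables $x_\beta$, where $\beta\leq\alpha$ is in the class of $\alpha$. It is forced to contain $\dot t_\beta$ for all earlier $\beta$ in this class.
\item For $\alpha\in S$, we have an ordinal $\nu_\alpha<\mu$ and $\Q_\alpha$-names $\dot A_{\alpha,i}$, $i<\nu_\alpha$, for a family of subsets of $\omega$ with the strong finite intersection property. We allow $\nu_\alpha=0$.
\end{itemize}
Lemma~\ref{lem:iteration}, proved along with the recursion, allows us to regard earlier names as $\Q_\alpha$-names.

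There are two kinds of \emph{promises}. The first is an arithmetical formula $\varphi$ whose free variables are $x_\beta$, $\beta\in v$, for a non-empty subset $v$ of a single class; its \emph{support} is $v$. The second is a pair $(\alpha,i)$ with $\alpha\in S$ and $i<\nu_\alpha$; its support is $\set\alpha$. The \emph{top} of a promise is the largest element of its support.

A condition $p\in\Q_\alpha$ consists of:
\begin{itemize}
\item a number $k^p<\omega$ and a finite set $u^p\subseteq\alpha$;
\item \emph{stems} $s^p_\beta\in{}^{<\omega}\omega$ for $\beta\in u^p$, of length $k^p$ if $\beta\in W$;
\item a finite set $F^p$ of promises with supports contained in $u^p$.
\end{itemize}
For $X\subseteq\lambda$, the restriction $p\restr X$ retains $k^p$, the stems indexed by $u^p\cap X$, and the promises supported in $X$. A formula is \emph{true in $p$ at $n$}, where $n<k^p$, if it is satisfied by the assignment $x_\beta\mapsto s^p_\beta(n)$.

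To a formula $\varphi$ with top $\beta$ we attach the statement ``$\varphi\in\dot t_\beta$''. To a pair $(\beta,i)$ we attach the statements ``$m\in\dot A_{\beta,i}$'', $m<\omega$. For each statement, fix a maximal antichain of $\Q_\beta$ whose members decide it. A condition $p$ \emph{verifies} the statement if $p\restr\beta$ extends a member of this antichain which forces it, and \emph{refutes} it if $p\restr\beta$ extends a member which forces its negation. In the first case of promises, we simply say that $p$ verifies or refutes $\varphi$.

We put $q\leq p$ if the following hold.
\begin{enumerate}[(i)]
\item $k^q\geq k^p$, $u^q\supseteq u^p$, $F^q\supseteq F^p$, and $s^q_\beta\supseteq s^p_\beta$ for $\beta\in u^p$.
\item Every formula in $F^p$ is either refuted by $q$, or true in $q$ at all $n\in[k^p,k^q)$.
\item If $(\beta,i)\in F^p$ and $|s^p_\beta|\leq n<|s^q_\beta|$, then $q$ verifies ``$s^q_\beta(n)\in\dot A_{\beta,i}$''.
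\end{enumerate}
The order on $\Q_\alpha$ refers only to the orders on $\Q_\beta$ for $\beta<\alpha$. Clearly $q\leq p$ implies $q\restr\beta\leq p\restr\beta$. By induction, the order is transitive, and verification and refutation pass to stronger conditions. Note that adding coordinates and promises, without changing $k^p$ or the old stems, always gives an extension of $p$. In particular, $p\leq p\restr X$.

Call $p$ and $q$ \emph{coherent} if $k^p=k^q$ and their stems agree on $u^p\cap u^q$. Their componentwise union $p\cup q$ is then their greatest lower bound. By the $\Delta$-system lemma, every uncountable family of conditions has an uncountable pairwise coherent subfamily. Hence each $\Q_\alpha$ is ccc.

A condition $p$ is \emph{full} if, for every non-empty set $E\subseteq F^p$ of formulas with a common top $\gamma$, the formula $\exists x_\gamma\bigwedge E$ is a sentence or belongs to $F^p$. Every condition has a full extension, obtained by adding promises from the top down. A condition $p$ is \emph{decided} if it verifies or refutes each formula in $F^p$. In that case, $E(p)$ denotes the set of formulas in $F^p$ which it verifies.

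\begin{lem}\label{lem:iteration}
Let $\beta\leq\alpha\leq\lambda$.
\begin{enumerate}[(1)]
\item If $p\in\Q_\alpha$ is full, $r\in\Q_\beta$ and $r\leq p\restr\beta$, then $p$ and $r$ are compatible. Consequently, $\Q_\beta$ is a complete suborder of $\Q_\alpha$.
\item The decided conditions are dense in $\Q_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\alpha$. Let $p\in\Q_\alpha$ be full and $\gamma\in u^p$. Suppose that $r\in\Q_\gamma$ extends $p\restr\gamma$ and verifies or refutes each formula of $F^p$ with top $\gamma$. We claim that there is $q\leq p\restr(\gamma+1)$ in $\Q_{\gamma+1}$ such that $q\restr\gamma=r$ and $q$ has the same promises with top $\gamma$ as $p$.

Only the stem at $\gamma$ has to be chosen. If $\gamma\in S$, keep $s^p_\gamma$. If $\gamma\in W$, let $E$ be the set of formulas of $F^p$ with top $\gamma$ verified by $r$. If $E$ is empty, any extension of $s_\gamma^p$ to length $k^r$ works. Otherwise $r$ forces $\psi=\exists x_\gamma\bigwedge E$ into $\dot t_\gamma$. If $\psi$ is a sentence, it is therefore true. If not, then $\psi$ is a promise of $p\restr\gamma$, and $r$ cannot refute it, since the types in a class are forced to increase. In both cases $\psi$ is true in $r$ at each $n\in[k^p,k^r)$. Taking witnesses as the new values of the stem proves the claim.

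For (1), apply the claim to the elements of $u^p\setminus\beta$ in increasing order, each time first strengthening the current condition in $\Q_\gamma$ to meet the relevant antichains. This gives a common extension of $p$ and $r$. Restriction to $\beta$ shows that conditions incompatible in $\Q_\beta$ remain so in $\Q_\alpha$, and completeness follows.

For (2), let $p$ be full. If $u^p$ is empty, then $p$ is decided. Otherwise apply the claim with $\gamma=\max u^p$, using the induction hypothesis to choose $r$ decided.
\end{proof}

Write $\Q=\Q_\lambda$. For a generic $G\subseteq\Q$, let $f_\alpha$ be the union of the stems at $\alpha$ of the members of $G$.

\begin{lem}\label{lem:generic}
In $V[G]$, each $f_\alpha$ belongs to ${}^\omega\omega$, and the following hold.
\begin{enumerate}[(1)]
\item For every class $C$, the family $\tup{f_\alpha:\alpha\in C}$ is an eventual solution of $\bigcup_{\alpha\in C}t_\alpha$.
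\item For $\alpha\in S$, the range of $f_\alpha$ is an infinite pseudo-intersection of $\set{A_{\alpha,i}:i<\nu_\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
Every coordinate and every promise occurs in a member of $G$. By Lemma~\ref{lem:iteration}(1) with $\beta=0$, the numbers $k^p$, $p\in G$, are unbounded. If $\varphi\in t_\alpha$ is not a sentence, choose $p\in G$ with $\varphi\in F^p$. No member of $G$ refutes $\varphi$, so by (ii) it is satisfied at all $n\geq k^p$. This proves (1).

For (2), let $p$ be full with $\alpha\in u^p$. There are arbitrarily large $m$ for which some $r\leq p\restr\alpha$ in $\Q_\alpha$ verifies ``$m\in\dot A_{\alpha,i}$'' for all $(\alpha,i)\in F^p$. Add these promises and the stem $s_\alpha^p{}^\frown\tup m$ to $r$. The result extends $p\restr(\alpha+1)$, so it is compatible with $p$. By density, $f_\alpha$ has infinite range. By (iii), this range is almost contained in each $A_{\alpha,i}$.
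\end{proof}

We also need complete suborders which are not initial segments. For $X\subseteq\lambda$, let $\Q_X=\set{p\in\Q:u^p\subseteq X}$ and $G_X=G\cap\Q_X$. Call $X$ \emph{closed} if, for every promise supported in $X$, the antichains fixed for its statements are subsets of $\Q_X$. These antichains are countable, and $\nu_\alpha<\mu$. Closing off in $\omega$ steps therefore shows that
\begin{equation}\label{eq:closure}
\text{every $Y\subseteq\lambda$ lies in a closed $X$ with }|X|,|\Q_X|<\max\set{|Y|^+,\mu}.
\end{equation}

\begin{lem}\label{lem:closed}
Let $X$ be closed.
\begin{enumerate}[(1)]
\item If $q\leq p$, then $q\restr X\leq p\restr X$. If $q$ verifies or refutes a statement attached to a promise supported in $X$, then so does $q\restr X$.
\item Let $p$ be decided, and let $r\in\Q_X$ extend $p\restr X$. Suppose that for each $n\in[k^p,k^r)$ the assignment
\[
x_\beta\mapsto s^r_\beta(n)\qquad(\beta\in u^p\cap W\cap X)
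\]
extends to an assignment satisfying $E(p)$. Then $p$ and $r$ are compatible.
\item $\Q_X$ is a complete suborder of $\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we prove the first assertion for $\Q_\alpha$ by induction on $\alpha$. Consider a promise supported in $X$ with top $\beta<\alpha$, and let $a$ belong to one of its antichains. If $q\restr\beta\leq a$, the induction hypothesis gives $(q\restr X)\restr\beta\leq a\restr X=a$. Thus the verifications and refutations needed in (ii) and (iii) survive restriction to $X$. This proves both assertions.

For (2), define $q$ by $k^q=k^r$, $u^q=u^p\cup u^r$ and $F^q=F^p\cup F^r$. On $u^r$, use the stems of $r$. On $(u^p\cap S)\setminus X$, use those of $p$. On $(u^p\cap W)\setminus X$, extend those of $p$ by the given assignments. Clearly $q\leq r$. We check $q\restr\beta\leq p\restr\beta$ by induction on $\beta$. The formulas in $E(p)$ are true in $q$ on $[k^p,k^q)$. The other formulas of $p\restr\beta$ are refuted by $p$, and hence by $q$, by the induction hypothesis. Finally, (iii) concerns only coordinates in $X$, where $r$ supplies the verifications.

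For (3), incompatibility in $\Q_X$ implies incompatibility in $\Q$ by (1). It remains to find, for each decided $p$, a condition in $\Q_X$ all of whose extensions in $\Q_X$ are compatible with $p$. For each class $C$ represented in $E(p)$, take the conjunction of the formulas of $E(p)$ supported in $C$, and existentially quantify the variables indexed outside $X$. Call the result $\psi_C$. The condition $p$ forces $\psi_C$ into a type of the class $C$, so $\psi_C$ is true if it is a sentence.

Add the remaining formulas $\psi_C$ to $p$ as promises, obtaining $p'$, and let $q\leq p'$ be decided. Then $q$ verifies these formulas. Let $r\in\Q_X$ extend $q\restr X$. By (1), $r$ verifies them and extends $p'\restr X$. So they are true in $r$ on $[k^p,k^r)$. Since distinct classes have disjoint variables, (2) applies to $p$ and $r$.
\end{proof}

\section{Strong Completeness Exactly below \texorpdfstring{$\theta$}{theta}}\label{sec:main}

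In this section we prove Theorem~\ref{thm:main}. Let $V_0$ satisfy $\mathsf{GCH}$, and let $\mu,\theta,\lambda$ be as in the theorem. If $\theta=\lambda^+$, set $V=V_0$. If $\theta\leq\lambda$, let $V=V_0[H]$, where $H$ adds a set
\[
B=\set{b_\delta:\delta<\theta}\subseteq{}^{\omega_1}2
\]
by countable partial functions from $\theta\times\omega_1$ to $2$. This forcing is $\sigma$-closed and $\aleph_2$-cc. In either case, cofinalities are preserved, and $V$ satisfies $\mathsf{CH}$ and $\lambda^{<\lambda}=\lambda$.

We construct $\Q$ in $V$. It is ccc and has size $\lambda$. So each set of fewer than $\lambda$ reals, or of fewer than $\lambda$ formulas in a fixed supply of $\lambda$ variables, has a $\Q_\alpha$-name for some $\alpha<\lambda$, and only $\lambda$ names need to be considered. By the usual bookkeeping, we arrange the following.
\begin{enumerate}[(a)]
\item There are $\lambda$ coordinates $\alpha\in S$ with $\nu_\alpha=0$.
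\item Every family in $V[G]$ of fewer than $\mu$ sets with the strong finite intersection property is $\set{A_{\alpha,i}:i<\nu_\alpha}$ for some $\alpha\in S$.
\item If $\theta\leq\lambda$, the classes are intervals $[\gamma,\gamma+\kappa)$ with $\kappa<\theta$. For each infinite cardinal $\kappa<\theta$ and each type $\Phi\in V[G]$ in variables $y_\xi$, $\xi<\kappa$, one such class begins at a stage $\gamma$ at which $\Phi$ has a name. We let $t_{\gamma+\xi}$ be the restriction of $\Phi$ to $\set{y_\eta:\eta\leq\xi}$, with $y_\eta$ renamed $x_{\gamma+\eta}$.
\item If $\theta=\lambda^+$, then $W$ is a single class. Each set $\Sigma(y)\in V[G]$ of fewer than $\lambda$ formulas in $y$ and the variables $x_\beta$ is considered at some $\alpha\in W$ at which it has a name, and which exceeds all indices occurring in it. We let $t_\alpha$ be a type containing $\Sigma(x_\alpha)\cup\bigcup_{\beta\in W\cap\alpha}t_\beta$ if this set is finitely satisfiable, and any type containing the earlier ones otherwise.
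\end{enumerate}

\begin{lem}\label{lem:invariants}
In $V[G]$, we have $\mc=\lambda$ and $\pp=\mu$.
\end{lem}

\begin{proof}
Counting names gives $\mc\leq\lambda$. The functions $f_\alpha$ from (a) are distinct by density, so $\mc=\lambda$. By (b) and Lemma~\ref{lem:generic}, $\pp\geq\mu$.

Fix in $V$ a set $K$ of $\mu$ coordinates as in (a), and let $g\in{}^\omega\omega\cap V[G]$. By \eqref{eq:closure}, $g\in V[G_X]$ for some closed $X$ of size less than $\mu$. Choose $\alpha\in K\setminus X$. No promise has $\alpha$ in its support. Hence $X\cup\set\alpha$ is closed, and by Lemma~\ref{lem:closed}(1), $\Q_{X\cup\set\alpha}$ is equivalent to the product of $\Q_X$ with Cohen forcing. By Lemma~\ref{lem:closed}(3), $f_\alpha$ is Cohen over $V[G_X]$, so $f_\alpha\not\leq^*g$. Thus $\set{f_\alpha:\alpha\in K}$ is unbounded, and $\pp\leq\mathfrak b\leq\mu$.
\end{proof}

\begin{lem}\label{lem:positive}
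In $V[G]$, $\ES(\kappa)$ holds for every infinite $\kappa<\theta$.
\end{lem}

\begin{proof}
Every finitely satisfiable set extends to a type. If $\theta\leq\lambda$, the result follows from (c) and Lemma~\ref{lem:generic}.

Suppose $\theta=\lambda^+$. Let $t=\bigcup_{\alpha\in W}t_\alpha$, and let $\Phi$ be a type in variables $y_\xi$, $\xi<\lambda$. We recursively choose $\alpha(\xi)\in W$ so that the substitution $y_\xi\mapsto x_{\alpha(\xi)}$ sends $\Phi$ into $t$. At step $\xi$, restrict $\Phi$ to $\set{y_\eta:\eta\leq\xi}$, make the substitutions already chosen, and rename $y_\xi$ as $y$. The resulting set $\Sigma(y)$ has size less than $\lambda$ and is closed under conjunction. By the induction hypothesis, $\exists y\,\varphi\in t$ for each $\varphi\in\Sigma$. So $\Sigma\cup t$ is finitely satisfiable, and (d) provides $\alpha(\xi)$ with $\Sigma(x_{\alpha(\xi)})\subseteq t$. By Lemma~\ref{lem:generic}, $\tup{f_{\alpha(\xi)}:\xi<\lambda}$ is an eventual solution of $\Phi$.
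\end{proof}

\begin{lem}\label{lem:negative}
If $\theta\leq\lambda$, then in $V[G]$ there is no increasing map from $L_B$ into ${}^\omega\Ord$.
\end{lem}

\begin{proof}
Suppose that $p^*$ forces $\dot e$ to be such a map, and work in $V$. We have $|D|=\aleph_1$. By \eqref{eq:closure}, there is a closed $X$ of size less than $\max\set{\aleph_2,\mu}$ such that, for all $a\in D$ and $n<\omega$, some maximal antichain deciding $\dot e(a)(n)$ is contained in $\Q_X$. Each class has size less than $\theta$, and $|X|<\cof(\theta)$. So there is a closed $Z\supseteq X$ which contains every class meeting $X$ and satisfies $|\Q_Z|<\theta$.

Regard $\dot e\restr D$ as a $\Q_Z$-name by means of these antichains. This name and the ordered set $\Q_Z$ are coded by subsets of $V_0$ of size less than $\theta$. By the $\aleph_2$-cc, they belong to $V_1=V_0[H\restr Y]$ for some $Y\subseteq\theta$ in $V_0$ with $|Y|<\theta$. Fix $\delta\in\theta\setminus Y$ and set $b=b_\delta$. Then $b\notin V_1$.

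For each $i<\omega_1$, choose a decided $p_i\leq p^*$ and $m_i<\omega$ such that
\[
p_i\Vdash\forall n\geq m_i\quad \dot e_i^-(n)\leq\dot e(b)(n)\leq\dot e_i^+(n).
\]
Take an uncountable $I\subseteq\omega_1$ on which the $p_i$ are pairwise coherent and $m_i$ has a constant value $m$. Since $\Q$ is ccc, some condition forces that uncountably many $p_i$, $i\in I$, belong to the generic filter. Let $G$ be generic and contain such a condition. Then $p^*\in G$, and
\[
J=\set{i\in I:p_i\restr Z\in G_Z}
\]
is an uncountable set in $V[G_Z]$.

We claim that $e_i^-(n)\leq e_j^+(n)$ whenever $i,j\in J$ and $n\geq m$. The decided condition $p=p_i\cup p_j$ forces this inequality. Choose $r\in G_Z$ below $p\restr Z$ and below members of the chosen antichains for $\dot e_i^-(n)$ and $\dot e_j^+(n)$. By Lemma~\ref{lem:closed}(1), $r\restr X$ extends $p\restr X$ and still decides these two values. It is therefore enough to show that $r\restr X$ is compatible with $p$.

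A formula of $E(p)$ whose class meets $X$ is supported in $Z$. It is verified by $p\restr Z$, and hence is true in $r$ on $[k^p,k^r)$. The other formulas of $E(p)$ use only variables from classes disjoint from $X$. They are jointly satisfiable, since $p$ forces those from any one class into a type. Thus Lemma~\ref{lem:closed}(2) applies to $p$ and $r\restr X$, and the claim follows.

By Lemma~\ref{lem:fill}(2), some $h\in V[G_Z]$ fills $b$. Since $\Q_Z$ is ccc, $h$ has a name coded by a countable subset of $V_1$. This name lies in $V_1$, because $V$ is a $\sigma$-closed extension of $V_1$. So $h$ and $e\restr D$ belong to $V_1[G_Z]$, and Lemma~\ref{lem:fill}(1) gives $b\in V_1[G_Z]$. Let $\dot b\in V_1$ be a $\Q_Z$-name for $b$. As $b\in V$ and $G_Z$ is generic over $V$, a single condition of $\Q_Z$ decides all values of $\dot b$ as those of $b$. Then $b\in V_1$, a contradiction.
\end{proof}

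\begin{proof}[Proof of Theorem~\ref{thm:main}]
The extension $V[G]$ has the same cofinalities as $V_0$, and Lemma~\ref{lem:invariants} gives the values of $\pp$ and $\mc$. Lemma~\ref{lem:positive} and Proposition~\ref{prop:ES} show that (3) implies (1), and (1) trivially implies (2).

Suppose that $|\PP|\geq\theta$. If $\theta=\lambda^+$, then (2) fails by Corollary~\ref{cor:icard}. If $\theta\leq\lambda$, then $\Gamma_{L_B}$ is a consistent set in $\theta$ variables. By Lemma~\ref{lem:negative} and Theorem~\ref{thm:orders}, it has no model on any $(\Theta,\I_\zeta)$, so (2) fails again.
\end{proof}

Under $\mathsf{MA}(\sigma\text{-centred})$, strong completeness holds for $|\PP|<\mc$ by \cite[Corollary~4.10]{GZ}. Taking $\mu\in\set{\aleph_1,\lambda}$ and $\theta\in\set{\lambda,\lambda^+}$ shows that the case $|\PP|=\mc$ is independent.

\begin{cor}
Assume $\mathsf{GCH}$, and let $\lambda\geq\aleph_2$ be regular. Strong completeness with respect to $(\omega^\omega+1,\I_1)$ for $|\PP|=\mc$ can be forced to hold, and can be forced to fail, together with $\mc=\lambda$ and $\mathsf{MA}(\sigma\text{-centred})$. The same is true with $\pp=\aleph_1$ in place of $\mathsf{MA}(\sigma\text{-centred})$.
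\end{cor}

\section{Languages of Size \texorpdfstring{$\aleph_2$}{aleph 2} under \texorpdfstring{$\mathsf{PFA}$}{PFA}}

Recall that the proper forcing axiom $\mathsf{PFA}$ provides a filter meeting any $\aleph_1$ given dense subsets of a proper forcing. It implies $\pp=\mc=2^{\aleph_1}=\aleph_2$; see \cite[Chapter~31]{Jech}. We adapt the gap argument of Kunen and Woodin to ordinal-valued functions.

\begin{thm}\label{thm:pfa}
Assume $\mathsf{PFA}$. Then each of (1) and (2) in Theorem~\ref{thm:main} is equivalent to $|\PP|\leq\aleph_1$. Nevertheless, $\Gamma_{\omega_2}$ has a model on an ordinal with the interval topology.
\end{thm}

\begin{proof}
Strong completeness for $|\PP|\leq\aleph_1$ is \cite[Theorem~5.4]{GZ}. For the converse, let $B={}^{\omega_1}2$, so that $|L_B|=\aleph_2$. By Theorem~\ref{thm:orders}, it is enough to refute the existence of an increasing $e:L_B\to{}^\omega\Ord$.

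Given such an $e$, force with $T$ to add a new branch $b$. No $\omega$-sequences of ordinals are added, so by Lemma~\ref{lem:fill}(1) nothing fills $b$. Say that $i,j<\omega_1$ \emph{clash above} $m$ if
\[
e_i^-(n)>e_j^+(n)\quad\text{or}\quad e_j^-(n)>e_i^+(n)\qquad\text{for some }n\geq m.
\]
Let $\mathbb K$ consist of the finite partial functions $q:\omega_1\times\omega\to\omega$ such that $i$ and $j$ clash above $m$ whenever $i\neq j$ and $q(i,m)=q(j,m)$. Order $\mathbb K$ by reverse inclusion.

We show that $\mathbb K$ is ccc. Let $q_\gamma$, $\gamma<\omega_1$, be distinct conditions. We may assume that the projections of their domains to $\omega_1$ form a $\Delta$-system with root $R$ and non-empty remainders $F_\gamma$, and that all $q_\gamma$ have the same restriction to $R\times\omega$. Let $i_\gamma=\min F_\gamma$. We may also assume that a single $M$ exceeds all second coordinates in these domains and satisfies
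\[
e^-_{i_\gamma}(n)\leq e^-_i(n)\leq e^+_i(n)\leq e^+_{i_\gamma}(n)\qquad(i\in F_\gamma,\ n\geq M).
\]
Since $b$ is not filled, Lemma~\ref{lem:fill}(2) gives $\gamma,\delta$ and $n\geq M$ with $e^-_{i_\gamma}(n)>e^+_{i_\delta}(n)$. Then $\gamma\neq\delta$, and every element of $F_\gamma$ clashes above $M$ with every element of $F_\delta$. So $q_\gamma\cup q_\delta\in\mathbb K$.

Thus $T*\dot{\mathbb K}$ is proper. It has a dense subset consisting of pairs $(s,q)$ with $\operatorname{dom}(q)\subseteq\operatorname{dom}(s)\times\omega$, for which $s$ determines all the required clashes. For each $(i,m)$, the pairs with $(i,m)\in\operatorname{dom}(q)$ are dense, since an unused value can always be assigned. By $\mathsf{PFA}$, there are $b\in B$ and $c:\omega_1\times\omega\to\omega$ in the ground model such that, for this $b$, distinct $i$ and $j$ clash above $m$ whenever $c(i,m)=c(j,m)$.

But $e(b)$ fills $b$. So for some $m$, uncountably many $i$ satisfy
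\[
e_i^-(n)\leq e(b)(n)\leq e_i^+(n)\qquad\text{for all }n\geq m.
\]
Two of them have the same value $c(i,m)$ and do not clash above $m$, a contradiction.

Finally, $\pp=\aleph_2$ gives a sequence $\tup{X_\xi:\xi<\omega_2}$ of subsets of $\omega$ which is strictly decreasing modulo finite sets. The functions $n\mapsto|X_\xi\cap n|$ are $<^*$-decreasing. By Theorem~\ref{thm:orders}, $\Gamma_{\omega_2}$ has a model in the interval topology.
\end{proof}

Theorem~\ref{thm:main} does not cover a singular continuum, or singular thresholds of cofinality below $\max\set{\aleph_2,\pp}$. We also leave open whether its clauses (1) and (2) are equivalent in ZFC.

\end{document}
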